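\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{q}[thm]{\textbf{Question}}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Blow-up with vorticity away from the boundary]{Scale-invariant blow-up for the inviscid Boussinesq equations with vorticity and density supported away from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35Q35, 35B44}
\keywords{Scale-invariant solutions, Singularity formation, Singular profiles, Axisymmetric Euler equations}

\begin{abstract}
Drivas and Elgindi asked whether a scale-invariant solution of the two-dimensional inviscid Boussinesq equations can blow up when its vorticity and density gradient vanish on the boundary. We show that it can, in a symmetric wedge of any opening less than $\pi$. We prove:
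\begin{itemize}
\item Blow-up from rest for densities with smooth angular profiles supported in an arbitrarily thin cone, together with a necessary and sufficient condition for blow-up among monotone profiles
\item Blow-up of finite-energy Lipschitz solutions of the Boussinesq equations and of the three-dimensional axisymmetric Euler equations, with no vorticity near the walls that meet at the corner
\item Existence of separated blow-up solutions with profiles singular at the walls
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inviscid Boussinesq equations
\begin{equation}\label{B}
u_t+u\cdot\nabla u+\nabla p=-\rho e_2,\qquad \nabla\cdot u=0,\qquad \rho_t+u\cdot\nabla\rho=0
\end{equation}
govern a stratified fluid under gravity. They also describe axisymmetric Euler flows with swirl, to leading order, away from the axis. We pose \eqref{B} in the wedge
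\[
\Omega=\{x\in\mathbb R^2 \mid |x_1|<lx_2\},\qquad l>0,
\]
with $u\cdot n=0$ on $\partial\Omega$. Its opening $2\arctan l$ is an arbitrary angle in $(0,\pi)$. All solutions are \emph{symmetric}: $u^1$ is odd in $x_1$, and $u^2$ and $\rho$ are even. The vorticity is $\omega=\curl u=\partial_1u^2-\partial_2u^1$.

\subsection{Scale-invariant solutions}

A solution is \emph{scale-invariant} if $u$ and $\rho$ are $1$-homogeneous in $x$ at each time. Such solutions describe Lipschitz flows at the corner. Elgindi and Jeong \cite{EJ20} showed that they can blow up, and deduced blow-up for finite-energy solutions of \eqref{B} and of the axisymmetric Euler equations \cite{EJ19}.

In those examples the vorticity and the density gradient are non-zero on the walls, along which transport cannot carry them away. If they vanish near the walls, transport works against growth, because it sweeps vorticity to where it induces little strain. This leads to the following question of Drivas and Elgindi \cite[Problem 8]{DE}.

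\begin{q}\label{Q}
Can a scale-invariant solution of \eqref{B} blow up in finite time if its vorticity and density gradient vanish on the boundary?
\end{q}

\subsection{The statement of the main results}

\subsubsection{Scale-invariant Boussinesq solutions}
We release a column of heavy fluid from rest:
\begin{equation}\label{data}
u_0=0,\qquad \rho_0=x_2S_0(x_1/x_2),
\end{equation}
where
\begin{equation}\label{S0}
S_0\in C^\infty[-l,l]\ \text{is even},\qquad S_0(0)=1,\qquad S_0\ge0,\qquad S_0'\le0\ \text{on }[0,l].
\end{equation}
These data generate a unique scale-invariant solution with smooth angular profile on a maximal interval $[0,T_*)$; see Proposition \ref{lwp}. The life span is governed by the flatness of $S_0$ at its maximum, measured by
\[
I=\int_0^l \xi^{-3/4}\log\frac{2}{1-S_0(\xi)}\dd\xi\in(0,\infty].
\]

\begin{thm}[Blow-up and life span]\label{T1}
Let $l>0$ and let $S_0$ satisfy \eqref{S0}. The following holds with a constant $C$ depending only on $l$:

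\noindent
(i) If $I<\infty$, then $C^{-1}I\le T_*\le CI$. Moreover,
\[
\lim_{t\to T_*}\partial_2\rho(0,x_2,t)=\infty\quad\text{for all }x_2>0,\qquad \int_0^{T_*}\|\omega(t)\|_{L^\infty}\dd t=\infty .
\]
(ii) If $I=\infty$, then $T_*=\infty$.

\noindent
(iii) If $S_0$ vanishes near $\pm l$, then for each $T<T_*$ there is $l_T<l$ such that $\rho=\omega=0$ for $|x_1|\ge l_Tx_2$ and $t\le T$.
\end{thm}

The integral $I$ is finite whenever $S_0''(0)<0$. Hence the answer to Question \ref{Q} is yes. For any $0<\varepsilon<l$, one may take $S_0(\xi)=\exp(-\xi^2/(\varepsilon^2-\xi^2))$ for $|\xi|<\varepsilon$ and $S_0=0$ elsewhere.

\begin{rem}[The threshold]
If $S_0=1-\exp(-|\xi|^{-\sigma})$ near $\xi=0$, blow-up occurs exactly for $\sigma<1/4$. Both alternatives of Theorem \ref{T1} therefore occur among smooth compactly supported profiles.
\end{rem}

\subsubsection{Finite-energy solutions}
Fix a radial function $\chi\in C_c^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le1/2$. In the next two theorems, $S_0$ satisfies \eqref{S0}, vanishes near $\pm l$, and has $I<\infty$. The solutions are those given by the local theory of \cite{EJ20}, \cite{EJ19}, recalled in Section \ref{S5}.

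\begin{thm}[Boussinesq solutions]\label{T2}
The finite-energy solution of \eqref{B} with data $u_0=0$ and $\rho_0=\chi(x)x_2S_0(x_1/x_2)$ has life span $T\le T_*$, and $\limsup_{t\to T}\|\nabla u(t)\|_{L^\infty}=\infty$. For each $t<T$ there is $c(t)>0$ such that $\rho=\omega=0$ where $\operatorname{dist}(x,\partial\Omega)\le c(t)|x|$.
\end{thm}

Let $(r,\theta,z)$ be cylindrical coordinates in $\mathbb R^3$, and put $x=(z,r-1)$. The domain $D=\{|z|<l(r-1)\}$ has the cross-section $\Omega$, and its edge is the circle $x=0$.

\begin{thm}[Axisymmetric Euler solutions]\label{T3}
The finite-energy solution $v$ of the Euler equations in $D$ with data
\[
v_0=r^{-1}\chi(x)\sqrt{1-x_2S_0(x_1/x_2)}\;e_\theta
\]
has life span $T\le T_*$, and $\limsup_{t\to T}\|\nabla v(t)\|_{L^\infty}=\infty$. For each $t<T$ there is $c(t)>0$ such that $\nabla\times v=0$ where $|x|\le c(t)$ and $\operatorname{dist}(x,\partial\Omega)\le c(t)|x|$.
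\end{thm}

\begin{rem}[Scope]
The data in Theorems \ref{T2} and \ref{T3} are Lipschitz, and they are smooth except at the corner. Our proofs need both the corner and the symmetry. The density gradient does not vanish on the symmetry axis, which lies inside the fluid. We make no claim about smooth domains or non-symmetric wedges.
\end{rem}

\subsubsection{Separated solutions}
The scales in the proof of Theorem \ref{T1} come from the following exact solutions. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\begin{thm}[Separated solutions with singular profiles]\label{T4}
For every $l>0$, \eqref{B} has a scale-invariant solution
\[
u=\frac{U(x)}{T-t},\qquad \rho=\frac{x_2S(x_1/x_2)}{(T-t)^2},
\]
where $U$ and $S$ are smooth in the interior and continuous up to the boundary. For some $1/2<\gamma<1$,
\[
S(y)\asymp(l-y)^\gamma,\qquad \curl U\asymp -S'(y)\asymp(l-y)^{\gamma-1}\qquad\text{as } y=x_1/x_2\to l.
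\]
\end{thm}

The density of these solutions vanishes on the walls, but its gradient diverges there. They do not answer Question \ref{Q} by themselves.

\subsection{Relevant works}

\subsubsection{Singularity formation}
Luo and Hou \cite{LH} observed blow-up at a boundary numerically, and Chen and Hou \cite{CH21}, \cite{CH22} proved it for H\"older and for smooth data. Sarria and Wu \cite{SW} found infinite-energy blow-up in a strip. Without a boundary, Elgindi \cite{E} proved blow-up of $C^{1,\gamma}$ solutions for the Euler equations, and Elgindi and Pasqualotto \cite{EP} for \eqref{B}. Results for differentiable data do not bear on Question \ref{Q}, since a $1$-homogeneous function that is differentiable at the origin is linear.

The closest works are \cite{EJ20} and the paper of Dembski \cite{Dem}. The latter proves blow-up for Lipschitz solutions of the porous medium equation whose density vanishes on the boundary. To our knowledge, neither such a result nor a sharp blow-up criterion was known for \eqref{B}.

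\subsubsection{Homogeneous steady states}
Stationary homogeneous Euler flows are studied in \cite{LS}, \cite{Shv}, \cite{Abe}, \cite{ASX}. Abe, Ginsberg, and Jeong \cite{AGJ} treat stationary homogeneous solutions of \eqref{B}. They record Question \ref{Q} as open and do not study it.

\subsection{Ideas of the proof}

Our setup resembles the approach of \cite{AGJ} to homogeneous solutions, and Theorem \ref{T4} follows that paper in seeking singular profiles. In both settings, one passes to the angular variable and eliminates the density by a first integral. One then applies a maximum principle on a short arc, allowing profiles that are singular at its ends. In degree one, the first integral of \cite{AGJ} says that the squared density is proportional to the angular velocity. Its unsteady counterpart says that the squared density is proportional to the angular stretching of the flow. The time-dependent angular system itself is due to Elgindi and Jeong \cite{EJ20b}, \cite{EJ20}. They also used preserved sign conditions, for a different class of data.

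The argument has three parts:
\begin{itemize}
\item[(I)] The existence of separated solutions with singular profiles
\item[(II)] The life span of solutions with regular profiles
\item[(III)] The passage to finite energy
\end{itemize}

\subsubsection{The singular profiles}
The first integral reduces the profile equations to a system that preserves positivity. In the resulting solutions, let $M$ be the density gradient on the axis. Then the wedge is filled by fluid that started within an angle of order $M^{-2}$ from the axis, and $M$ doubles in a time of order $M^{-1/2}$.

\subsubsection{The life span}
For the data \eqref{data} we follow only the particles that start within an angle $M^{-2}$ from the axis. They do not see whether the density vanishes near the walls. Their relative density contrast is at least of order $\delta=1-S_0(cM^{-2})$, and it grows exponentially at the rate $M^{1/2}$. The maximum principle shows that the contrast stays bounded until $M$ has doubled. Thus $M$ doubles within a time of order $M^{-1/2}\log(2/\delta)$, and the sum of these times is $I$. The converse follows because the opening of the wedge is fixed. Summing over the successive scales of a sign-preserving flow is a familiar device; see, e.g., \cite{CKY}.

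\subsubsection{The passage to finite energy}
Elgindi and Jeong showed that the homogeneous part of a solution evolves independently of the remainder. We prove a local version of this principle, by magnifying the solution at the corner and applying a uniqueness theorem.

\subsection{Organization of the paper}
Section \ref{S2} derives the angular system and its sign properties. Section \ref{S3} proves Theorem \ref{T4}, and Section \ref{S4} proves Theorem \ref{T1}. Section \ref{S5} proves Theorems \ref{T2} and \ref{T3}.

\section{The scale-invariant Boussinesq system}\label{S2}

We reduce \eqref{B} to a system on a segment and write it along particle paths. In Sections \ref{S2} and \ref{S4}, the constants $c,C>0$ depend only on $l$.

\subsection{The maximum principle}
Let $y=x_1/x_2\in[-l,l]$. A symmetric scale-invariant flow has the form
\[
u=x_2\,(2F-yF_y,\,-F_y),\qquad \rho=x_2S,
\]
with $F(y,t)$ odd and $S(y,t)$ even. Its vorticity $\omega(y,t)$ is odd, and $u\cdot\nabla y=2F$. The vorticity form of \eqref{B} is therefore
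\begin{gather}
\omega_t+2F\omega_y=-S_y,\qquad S_t+2FS_y=F_yS,\label{sys}\\
-(1+y^2)F_{yy}+2yF_y-2F=\omega,\qquad F(0)=F(l)=0.\label{BS}
\end{gather}
Since $\Omega$ is simply connected, a solution of this system determines a pressure satisfying \eqref{B}.

\begin{prop}\label{MP}
For odd continuous $\omega$, \eqref{BS} has a unique odd solution. The function $G=-F_{yy}$ is
\begin{equation}\label{G}
G(y)=\frac{\omega(y)}{1+y^2}+2\int_0^y\frac{\eta\,\omega(\eta)}{(1+\eta^2)^2}\dd\eta .
\end{equation}
Suppose that $\omega\ge0$ on $[0,l]$, and set $a=F_y(0)$. Then, for $0\le y\le l$,
\begin{gather}
G\ge\frac{\omega}{1+l^2},\qquad \int_0^yG\le(1+l)\int_0^y\omega,\qquad |F_y|\le(1+l)\int_0^l\omega,\label{MP1}\\
0\le F\le ay,\qquad F_y\le a,\qquad |F_y|\le a\quad\text{if } y\le l/2.\label{MP2}
\end{gather}
\end{prop}

\begin{proof}
Set $\varphi=F-yF_y$. Then $\varphi(0)=0$ and $\varphi_y=yG$, and \eqref{BS} reads $(1+y^2)G=\omega+2\varphi$. Hence $(\varphi/(1+y^2))_y=y\omega/(1+y^2)^2$, which gives \eqref{G}. These steps are reversible, and $G$ determines $F$ through the boundary conditions.

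The first two bounds in \eqref{MP1} follow from \eqref{G} and $\eta/(1+\eta^2)^2\le1/2$. The third holds because $F_y$ has a zero in $(0,l)$. Since $G\ge0$, the function $F$ is concave on $[0,l]$. This gives $0\le F\le ay$ and $F_y\le a$. It also gives $F_y\ge-F/(l-y)\ge-ay/(l-y)$, which is at least $-a$ for $y\le l/2$.
\end{proof}

\subsection{The first integral}
Let $y(\xi,t)$ be the flow of $2F$, with $y(\xi,0)=\xi$. Set $\lambda=y_\xi^{-1/2}$, and let $W$, $b$, $g$ denote the values of $\omega$, $F_y$, $G$ at $y(\xi,t)$. Then $\lambda_t=-b\lambda$. The second equation in \eqref{sys} is the first integral
\begin{equation}\label{FI}
S(y(\xi,t),t)=\frac{S_0(\xi)}{\lambda(\xi,t)}.
\end{equation}
Since $\partial_y=\lambda^2\partial_\xi$, the system becomes
\begin{equation}\label{L}
\lambda_t=-b\lambda,\qquad W_t=S_0\lambda_\xi-S_0'\lambda,\qquad (\lambda,W)|_{t=0}=(1,0).
\end{equation}
Here
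\[
y=\int_0^\xi\lambda^{-2},\qquad g=\frac{W}{1+y^2}+2\int_0^\xi\frac{yW}{(1+y^2)^2\lambda^2},\qquad b=a-\int_0^\xi\frac{g}{\lambda^2},
\]
and $a=a(t)$ is determined by $\int_0^lb\lambda^{-2}\dd\xi=0$. The function $P=\lambda_\xi/\lambda$ vanishes at $t=0$ and satisfies
\begin{equation}\label{PW}
P_t=\lambda^{-2}g,\qquad W_t=\lambda(S_0P-S_0').
\end{equation}

\begin{prop}\label{lwp}
The system \eqref{sys}--\eqref{BS} with the data \eqref{data} has a unique smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $F_y$ is unbounded on $[0,l]\times[0,T_*)$.
\end{prop}

\begin{proof}
For each $k\ge0$, \eqref{L} is an ODE with a locally Lipschitz right-hand side for $(\lambda,W)\in C^{k+1}[-l,l]\times C^k[-l,l]$, with $\lambda>0$ even and $W$ odd. It has a unique local solution. We have $y_t=2\int_0^\xi b\lambda^{-2}$, so $y(l,t)=l$. Defining $F$ by $2F(y(\xi,t),t)=y_t$, we recover \eqref{sys}--\eqref{BS}.

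Suppose that $b$ is bounded on a finite interval $[0,T)$. Then $\lambda$ and $\lambda^{-1}$ are bounded. The system \eqref{PW} is linear in $(P,W)$ with bounded coefficients, so $P$ and $W$ are bounded. After $k$ differentiations in $\xi$, it is linear in $(\partial_\xi^kP,\partial_\xi^kW)$, and its coefficients involve only lower derivatives. By induction all derivatives are bounded, and the solution extends past $T$. In particular, the life span does not depend on $k$.
\end{proof}

\subsection{The sign conditions}
From now on $S_0$ satisfies \eqref{S0}. We set
\[
M(t)=S(0,t)=\frac1{\lambda(0,t)},\qquad\text{so that}\qquad M'=aM,\quad M(0)=1.
\]

\begin{lem}\label{sign}
We have $P\ge0$ and $W\ge0$ on $[0,l]\times[0,T_*)$. Consequently, \eqref{MP1} and \eqref{MP2} hold, $M$ is non-decreasing, and $\lambda$ is non-decreasing in $\xi\in[0,l]$ with $\lambda\ge1/M$.
\end{lem}

\begin{proof}
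Regard $\lambda$ and $y$ as given. Then \eqref{PW} is a linear system in $C[0,l]^2$. Its operator preserves non-negativity, its source $-\lambda S_0'$ is non-negative, and its data vanish. All its Picard iterates are therefore non-negative.
\end{proof}

\begin{lem}\label{cont}
We have $T_*\ge c$. If $T_*<\infty$, then $M(t)\to\infty$ as $t\to T_*$.
\end{lem}

\begin{proof}
Let $N=\int_0^l\omega\dd y$. By \eqref{sys} and \eqref{MP2},
\[
N'=2\int_0^lF_y\omega\dd y+M-S(l,t)\le2aN+M .
\]
If $M$ is bounded on a finite interval, then so is $\int a\dd t=\log M$, and Gronwall's inequality bounds $N$. By \eqref{MP1} and Proposition \ref{lwp}, the solution continues. This proves the second claim.

Since $a\le(1+l)N$, the quantity $E=N+M^{1/2}$ satisfies $E'\le CE^2$ and $E(0)=1$. Hence $M$ is bounded for $t\le c$, which proves the first claim.
\end{proof}

\section{The existence of separated solutions with singular profiles}\label{S3}

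We construct solutions of \eqref{sys} of the form $(F/(T-t),\,\omega/(T-t),\,S/(T-t)^2)$. In this section $F$, $\omega$, and $S$ are functions of $y$ alone.

\subsection{The profile equations}
The profiles must satisfy \eqref{BS} and
\begin{equation}\label{prof}
\omega+2F\omega_y=-S_y,\qquad 2S+2FS_y=F_yS.
\end{equation}
Let $\Lambda(z)>0$ be even with $\Lambda(0)=1$. In accordance with \eqref{FI}, we set
\[
y=\int_0^z\Lambda^{-2},\qquad F=\frac{2z}{\Lambda^2},\qquad S=\frac{40}{\Lambda}.
\]
Primes denote $z$-derivatives. With $\nu=z\Lambda'/\Lambda$ and $k=\Lambda''/\Lambda$, we compute
\[
2F\partial_y=4z\partial_z,\qquad F_y=2-4\nu,\qquad -F_{yyy}=4\Lambda^4(2k+zk'),\qquad -S_y=40\Lambda'.
\]
The second equation in \eqref{prof} thus holds identically, and the first reads
\begin{equation}\label{om}
\omega+4z\omega'=40\Lambda'.
\end{equation}
All terms in \eqref{om} and in the differential equation \eqref{BS} are odd, so these equations are equivalent to their derivatives. The derivative of \eqref{BS} is $\omega_y=-(1+y^2)F_{yyy}$. With $V=\omega'$, it therefore suffices to solve $\Lambda''=k\Lambda$ together with
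\begin{equation}\label{kV}
k(z)=\frac14\int_0^1\sigma\,\frac{V}{\Lambda^2(1+y^2)}(\sigma z)\dd\sigma,\qquad
V(z)=10\int_0^1\sigma^{1/4}(\Lambda k)(\sigma z)\dd\sigma .
\end{equation}

\begin{prop}\label{ode}
For each $A\ge0$ this system has a smooth even solution on $\mathbb R$ with $k(0)=A$, depending continuously on $A$ on compact sets. For $A=0$ it is $\Lambda\equiv1$. For $A>0$ and $z>0$,
\begin{equation}\label{nu}
k>0,\qquad V>0,\qquad 0\le\nu'\le10\Lambda'/\Lambda^2 .
\end{equation}
There is an absolute constant $c>0$ such that $k\ge A/2$ on $[0,cA^{-1/2}]$ for $A\ge1$.
\end{prop}

\begin{proof}
Write $k=A+z^2h$, with $h$ even, bounded, and holomorphic on a disc $|z|<z_0$. If $\Lambda$ is replaced by $1$ and $y$ by $0$, the composition of the two maps in \eqref{kV} fixes constants; this is the reason for the factor $40$. It acts on $h$ with norm at most
\[
\frac14\int_0^1\sigma^3\dd\sigma\cdot10\int_0^1\sigma^{9/4}\dd\sigma=\frac5{26}.
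\]
In the actual system, $\Lambda=1+O(z^2)$ and $y=O(z)$. On a ball $\sup|h|\le H$, and for $z_0$ small in terms of $A$ and $H$, the remaining terms are bounded independently of $H$. Their Lipschitz constant in $h$ is $O(z_0^2)$. Taking $H$ large and then $z_0$ small, we obtain a contraction, locally uniformly in $A$.

For $A\ge1$, rescaling $z$ by $A^{-1/2}$ gives the problem with $k(0)=1$ and with $1+y^2/A$ in place of $1+y^2$. The contraction is uniform for these problems, which proves the last claim.

For $z>0$ the system is a regular ODE. If $A>0$, \eqref{kV} shows that $k$ and $V$ remain positive. The function $G=-F_{yy}=4\Lambda^2\nu'$ satisfies $G(0)=0$ and $G'=V/(1+y^2)$. Together with \eqref{om}, this gives $0\le G\le\omega\le40\Lambda'$, and \eqref{nu} follows. Hence $\nu\le10$, and $\Lambda$ is bounded on bounded intervals. The equations for $(k,V)$ are linear, so the solution is global.
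\end{proof}

\subsection{Separated solution construction}

\begin{proof}[Proof of Theorem \ref{T4}]
For $A>0$, the function $\Lambda$ is strictly convex and grows at least linearly, locally uniformly in $A$. Thus $l(A)=\int_0^\infty\Lambda^{-2}\dd z$ is finite and continuous in $A$. By Proposition \ref{ode}, $l(A)\to\infty$ as $A\to0$. For $A\ge1$, convexity and the lower bound on $k$ give $l(A)\le CA^{-1/2}$. We may therefore choose $A$ with $l(A)=l$. Then $F\to0$ as $y\to l$, so \eqref{BS} holds.

By \eqref{nu}, $\nu$ increases to a limit $\nu_\infty$, and $0\le\nu_\infty-\nu\le10/\Lambda$. Hence $F\in C^1[-l,l]$ and $\Lambda\asymp z^{\nu_\infty}$ as $z\to\infty$. On $[0,l]$, the function $F_y$ is strictly concave and has mean zero. It follows that $F_y(0)+F_y(l)<0$, that is, $\nu_\infty>1$. As $z\to\infty$,
\[
l-y\asymp z^{1-2\nu_\infty},\qquad S\asymp z^{-\nu_\infty},\qquad -S_y\asymp z^{\nu_\infty-1},\qquad
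\omega=10\int_0^1\sigma^{-3/4}\Lambda'(\sigma z)\dd\sigma\asymp z^{\nu_\infty-1}.
\]
The theorem follows with $\gamma=\nu_\infty/(2\nu_\infty-1)$.
\end{proof}

\section{The life span of solutions with regular profiles}\label{S4}

We return to the solution of Proposition \ref{lwp} and estimate the doubling times of $M$ from both sides. Let $t_j$ be the first time at which $M=2^j$, with $t_j=T_*$ if there is none. Then $t_0=0$ and $t_j\uparrow T_*$. We write $\delta(\xi)=1-S_0(\xi)$. This function is non-decreasing on $[0,l]$, with values in $[0,1]$.

\subsection{The upper bound}

\begin{lem}\label{up}
Let $\xi_j=4^{-j}l/8$. If $t_j<T_*$ and $\delta(\xi_j)>0$, then
\[
t_{j+1}-t_j\le8\sqrt{1+l^2}\;2^{-j/2}\log\frac{9}{\delta(\xi_j)} .
\]
\end{lem}

\begin{proof}
Throughout the proof, $t\in[t_j,t_{j+1})$. For $0\le\xi\le\xi_j$, Lemma \ref{sign} gives
\[
y(\xi,t)\le M^2\xi\le4^{j+1}\xi_j=l/2 .
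\]
By \eqref{MP2}, it follows that
\begin{equation}\label{ba}
|b(\xi,t)|\le a(t),\qquad \int_{t_j}^ta\dd t'\le\log2 .
\end{equation}

We measure the density contrast by
\[
q(\xi,t)=\log\frac{M(t)\lambda(\xi,t)}{S_0(\xi)}=\log\frac{S(0,t)}{S(y(\xi,t),t)}.
\]
This function is non-decreasing in $\xi$, vanishes at $\xi=0$, and satisfies $q\ge-\log S_0\ge\delta$. Let $\bar\xi$ be the largest point of $[0,\xi_j]$ with $q(\bar\xi,t_j)\le\log2$, and set $\bar q(t)=q(\bar\xi,t)$. Either $\bar\xi=\xi_j$ or $\bar q(t_j)=\log2$. In both cases,
\begin{equation}\label{q0}
\delta(\xi_j)/2\le\bar q(t_j)\le\log2 .
\end{equation}
On $[0,\bar\xi]$ we have $1\le M\lambda\le2S_0$ at time $t_j$. By \eqref{ba} and $\lambda\ge1/M$, it follows that
\[
S_0\ge1/2,\qquad 2^{-j-1}\le\lambda\le2^{2-j}\qquad\text{on }[0,\bar\xi]\times[t_j,t_{j+1}).
\]

Set $m(t)=\int_0^{\bar\xi}W\dd\xi\ge0$. By \eqref{PW}, $W_t=\lambda S_0q_\xi$. Together with \eqref{MP1}, this gives
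\[
\bar q\,'=\int_0^{\bar\xi}\frac{g}{\lambda^2}\dd\xi\ge\frac{2^{2j-4}}{1+l^2}\,m,\qquad m'\ge2^{-j-2}\,\bar q .
\]
Comparison with the corresponding linear system yields
\[
\bar q(t)\ge\bar q(t_j)\cosh\bigl(\kappa_j(t-t_j)\bigr),\qquad \kappa_j=\frac{2^{j/2}}{8\sqrt{1+l^2}} .
\]
On the other hand, $\bar q\,'=a-b(\bar\xi,t)\le2a$, so $\bar q(t)\le3\log2$ by \eqref{ba} and \eqref{q0}. Hence
\[
e^{\kappa_j(t-t_j)}\le\frac{12\log2}{\delta(\xi_j)}\le\frac{9}{\delta(\xi_j)}\qquad\text{for all }t\in[t_j,t_{j+1}).\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{low}
Let $j\ge1$ and $\eta_j=4^{1-j}l$. If $t_j<T_*$, then $\delta(\eta_j)>0$ and
\[
\log\frac2{\delta(\eta_j)}\le Cj+C\sum_{i<j}2^{i/2}(t_{i+1}-t_i).
\]
\end{lem}

\begin{proof}
Set
\[
p(t)=\log\bigl(M(t)\lambda(\eta_j,t)\bigr)=\int_0^{\eta_j}P\dd\xi,\qquad m(t)=\int_0^{\eta_j}W\dd\xi .
\]
Since $\lambda$ is non-decreasing in $\xi$, we have $l\ge y(\eta_j,t_j)\ge\eta_j\lambda(\eta_j,t_j)^{-2}$. This means that $p(t_j)\ge\log2$. Let $t'\le t_j$ be the first time at which $p=\log2$.

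For $t\le t'$ and $0\le\xi\le\eta_j$, we have $1/M\le\lambda\le2/M$. By \eqref{PW} and \eqref{MP1},
\[
p'\le(1+l)M^2m,\qquad m'\le\frac2M\bigl(p+\delta(\eta_j)\bigr).
\]
Thus $E=p+\delta(\eta_j)+M^{3/2}m$ satisfies
\[
E'\le\Bigl((2+l)M^{1/2}+\frac32a\Bigr)E,\qquad E(0)=\delta(\eta_j).
\]
Gronwall's inequality gives
\[
\log2\le E(t')\le\delta(\eta_j)\,2^{3j/2}\exp\Bigl((2+l)\int_0^{t_j}M^{1/2}\dd t\Bigr).
\]
Since $M\le2^{i+1}$ on $[t_i,t_{i+1}]$, the claim follows by taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $I<\infty$. Then $\delta>0$ on $(0,l]$. On $[\xi_{j+1},\xi_j]$ we have $\delta\le\delta(\xi_j)$, and the integral of $\xi^{-3/4}$ over this interval is $c\,2^{-j/2}$. By Lemma \ref{up},
\[
T_*=\sum_{j\ge0}(t_{j+1}-t_j)\le C\sum_{j\ge0}2^{-j/2}\log\frac2{\delta(\xi_j)}\le CI .
\]

Conversely, suppose that $T_*<\infty$. By Lemma \ref{cont}, $M\to\infty$, so $t_j<T_*$ for all $j$. We split $I$ at the points $\eta_j$, apply Lemma \ref{low}, and exchange the order of summation:
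\[
I\le C\sum_{j\ge2}2^{-j/2}\log\frac2{\delta(\eta_j)}\le C+C\sum_{i\ge0}(t_{i+1}-t_i)=C(1+T_*).
\]
Since $T_*\ge c$, we obtain $I\le CT_*$. This proves (ii) and the bounds in (i). The remaining claims in (i) follow from $\partial_2\rho(0,x_2,t)=M(t)$ and $\log M=\int a\dd t\le C\int\|\omega\|_{L^\infty}\dd t$.

If $S_0=0$ on $[l',l]$ with $l'<l$, then \eqref{FI} and \eqref{L} give $S=\omega=0$ on $[y(l',t),l]$. The point $y(l',t)$ is non-decreasing in $t$ and is less than $l$ for $t<T_*$. This proves (iii).
\end{proof}

\begin{rem}[The blow-up rate]
If $\delta(\xi)\ge c_0\xi^n$ for some $c_0>0$ and $n$, summing Lemma \ref{up} over the indices $i\ge j$ gives $T_*-t\le C'M^{-1/2}\log(2M)$. Up to the logarithm, $M$ thus grows no faster than in Theorem \ref{T4}.
\end{rem}

\section{The blow-up of finite-energy solutions}\label{S5}

We show that a Lipschitz solution, magnified at the corner, converges to the scale-invariant one. By symmetry we work in $K=\{0<x_1<lx_2\}$, whose opening is $L=\arctan l<\pi/2$. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

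\subsection{Uniqueness of solutions with linear growth}
Fix $2<s<\pi/L$, and set
\[
\mu=(1+|x|)^{-s},\qquad \|f\|=\|\mu f\|_{L^2(K)},\qquad \mathcal H=\{\psi\mid \mu\psi\in\dot H^1_0(K)\}.
\]
Since $s>2$, the space $\mathcal H$ contains every locally Lipschitz $\psi$ with $\psi=0$ on $\partial K$ and $|\nabla\psi|\le C|x|$.

\begin{prop}\label{ell}
For each vector field $f$ with $\|f\|<\infty$, there is a unique $\mathcal Tf\in\mathcal H$ with $\Delta\mathcal Tf=\curl f$. It satisfies $\|\nabla\mathcal Tf\|\le C\|f\|$. In particular, a Lipschitz solenoidal field in $K$ that is tangent to $\partial K$ is determined by its vorticity.
\end{prop}

\begin{proof}
Wirtinger's inequality on arcs gives $\|\zeta/|x|\|_{L^2}\le(L/\pi)\|\nabla\zeta\|_{L^2}$ for $\zeta\in\dot H^1_0(K)$. Let $\beta=\nabla\log\mu$, so that $|\beta|\le s/|x|$. The form
\[
(\zeta,\zeta')\mapsto\int_K\nabla(\zeta/\mu)\cdot\nabla(\mu\zeta')=\int_K(\nabla\zeta-\zeta\beta)\cdot(\nabla\zeta'+\zeta'\beta)
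\]
is bounded on $\dot H^1_0(K)$. On the diagonal it is at least $(1-(sL/\pi)^2)\|\nabla\zeta\|_{L^2}^2$. We apply the Lax--Milgram theorem to the functional $\zeta'\mapsto\int_K f\cdot\nabla^\perp(\mu\zeta')$ and set $\mathcal Tf=\zeta/\mu$.

A Lipschitz field tangent to both sides of $K$ vanishes at the corner. If it is solenoidal, its stream function lies in $\mathcal H$. This proves the last claim.
\end{proof}

We call $(u,\rho)$ a \emph{Lipschitz solution} in $K\times[0,T]$ if it is continuous up to the boundary, $\nabla u$ and $\nabla\rho$ are bounded, $u$ is tangent to $\partial K$, and the equations
\begin{equation}\label{vor}
\omega_t+\nabla\cdot(u\omega)=-\partial_1\rho,\qquad \rho_t+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0
\end{equation}
hold in the sense of distributions. We only consider data with $\rho_0(0)=0$. Since $u(0,t)=0$, we then have $\rho(0,t)=0$, and so $|u|+|\rho|\le C|x|$.

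\begin{lem}\label{uniq}
Two Lipschitz solutions with the same initial data coincide.
\end{lem}

\begin{proof}
Denote them by $(u,\rho)$ and $(\bar u,\bar\rho)$. Write $u-\bar u=w=\nabla^\perp\psi$ with $\psi=0$ on $\partial K$, and set $\sigma=\rho-\bar\rho$. Since $\nabla\cdot\bar u=0$,
\[
\nabla^\perp(\bar u\cdot\nabla\psi)=\bar u\cdot\nabla w-w\cdot\nabla\bar u .
\]
Subtracting the two vorticity equations therefore gives
\[
\Delta(\psi_t+\bar u\cdot\nabla\psi)=\curl f,\qquad f=-w\cdot\nabla(u+\bar u)-\sigma e_2 .
\]
The functions $\psi$ and $\bar u\cdot\nabla\psi$ vanish on $\partial K$ and have gradients of linear growth. Hence
\[
\psi(t)+\int_0^t(\bar u\cdot\nabla\psi-\mathcal Tf)\dd t'
\]
is a harmonic element of $\mathcal H$, and it vanishes by Proposition \ref{ell}. It follows that
\[
w_t+\bar u\cdot\nabla w=\nabla^\perp\mathcal Tf+w\cdot\nabla\bar u,\qquad \sigma_t+\bar u\cdot\nabla\sigma=-w\cdot\nabla\rho .
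\]
We multiply these equations by $\mu^2w$ and $\mu^2\sigma$ and integrate. There is no flux at infinity because $s>2$, and $|\bar u\cdot\nabla\mu|\le C\mu$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\bigl(\|w\|^2+\|\sigma\|^2\bigr)\le C\bigl(\|w\|^2+\|\sigma\|^2\bigr),
\]
and Gronwall's inequality gives $w=0$ and $\sigma=0$.
\end{proof}

\subsection{The limit at the corner}
For an axisymmetric Euler flow $v$, set $x=(z,r-1)$, $u=(v^z,v^r)$, and $\rho=1-(rv^\theta)^2$. The centrifugal force is $r^{-3}(1-\rho)e_2$, and $rv^\theta$ is transported. Hence
\begin{equation}\label{gen}
\omega_t+\nabla\cdot(u\omega)=-(1+x_2)^{-3n}\partial_1\rho,\qquad \rho_t+u\cdot\nabla\rho=0,\qquad \nabla\cdot\bigl((1+x_2)^nu\bigr)=0
\end{equation}
holds with $n=1$. The case $n=0$ is \eqref{vor}.

\begin{lem}\label{zoom}
Let $n\in\{0,1\}$, $K_R=K\cap\{|x|<R\}$, and $I<\infty$. Suppose that $(u,\rho)$ is continuous on $\overline{K_R}\times[0,T]$ with bounded spatial gradients, solves \eqref{gen}, and has the data \eqref{data} in $K_R$. Suppose also that $u$ is tangent to $\partial K$. Then $T<T_*$.
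\end{lem}

\begin{proof}
Set $(u^\varepsilon,\rho^\varepsilon)(x,t)=\varepsilon^{-1}(u,\rho)(\varepsilon x,t)$ and $\omega^\varepsilon=\curl u^\varepsilon$. These functions have the data \eqref{data} and solve \eqref{gen} in $K_{R/\varepsilon}$, with $1+\varepsilon x_2$ in place of $1+x_2$. Their gradients are uniformly bounded, and $|u^\varepsilon|+|\rho^\varepsilon|\le C|x|$.

By the equations, $\rho^\varepsilon$ is locally Lipschitz in $(x,t)$, uniformly in $\varepsilon$. For each $\varphi\in C_c^\infty(K)$, the function $t\mapsto\int\omega^\varepsilon\varphi$ is also uniformly Lipschitz. Along a subsequence, $\rho^\varepsilon\to\rho^0$ locally uniformly, and $\omega^\varepsilon(t)\to\omega^0(t)$ weakly-$*$ in $L^\infty_{\rm loc}$, uniformly in $t$.

Let $t_\varepsilon\to t$. Every locally uniform limit of $u^\varepsilon(t_\varepsilon)$ is Lipschitz, solenoidal, and tangent to $\partial K$, and its vorticity is $\omega^0(t)$. By Proposition \ref{ell} there is only one such field. Hence $u^\varepsilon$ converges locally uniformly in $(x,t)$ to a continuous limit $u^0$.

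Passing to the limit in the equations, we see that $(u^0,\rho^0)$ is a Lipschitz solution in $K\times[0,T]$ with the data \eqref{data}. By Lemma \ref{uniq}, it equals the scale-invariant solution for $t\le T$, $t<T_*$. For those times $M(t)=\rho^0(e_2,t)\le\sup|\nabla\rho|$. Since $M(t)\to\infty$ as $t\to T_*$, we must have $T<T_*$.
\end{proof}

\subsection{Finite-energy solution construction}
We use the following local theory of Elgindi and Jeong. For $0<\alpha<1$, let $\mathring C^\alpha$ be the space of bounded functions $f$ on $\Omega$ for which $|x|^\alpha f$ has a finite $\alpha$-H\"older seminorm. Consider symmetric, compactly supported data of either kind:
\begin{itemize}
\item $\omega_0,\nabla\rho_0\in\mathring C^\alpha$, for \eqref{B} in $\Omega$ \cite{EJ20};
\item $\omega_0^\theta,\nabla v_0^\theta\in\mathring C^\alpha$, for the axisymmetric Euler equations in $D$ \cite{EJ19}.
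\end{itemize}
Then there is a unique symmetric solution in the same class on a maximal interval $[0,T)$. It has finite energy and is Lipschitz on compact time intervals. If $T<\infty$, the velocity gradient is unbounded on $[0,T)$.

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Both $\nabla\rho_0$ in Theorem \ref{T2} and $\nabla v^\theta_0$ in Theorem \ref{T3} are bounded and compactly supported, with derivatives of order $O(|x|^{-1})$. They therefore belong to $\mathring C^\alpha$, and the local theory applies. In $K_{1/2}$, both sets of data coincide with \eqref{data}. If $T>T_*$, Lemma \ref{zoom} applied on $[0,T_*]$ gives a contradiction. Hence $T\le T_*$, and the velocity gradient is unbounded.

For $t<T$, the flow map of $u$ is a bi-Lipschitz homeomorphism of $\overline\Omega$ that fixes the corner. It changes $|x|$ and $\operatorname{dist}(x,\partial\Omega)$ by bounded factors. On the image of the interior of $\{\rho_0=0\}$ we have $\rho=0$, and then $\omega=0$ by \eqref{gen}. In Theorem \ref{T2}, this interior contains the points of $\Omega$ with $\operatorname{dist}(x,\partial\Omega)<c|x|$. In Theorem \ref{T3}, it contains those of them with $|x|<1/2$. On their image $rv^\theta=1$ and $\omega^\theta=\omega=0$, so $\nabla\times v=0$. This proves the claims about the supports.
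\end{proof}

\end{document}
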